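\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SLt}{\widetilde{\mathbf{SL}}(2,\R)}
\newcommand{\Heis}{\mathbf{Heis}(3)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the classification of strict path structures\\
with non-compact automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the classification, due to Falbel, Mion-Mouton and Veloso, of the strict path structures with non-compact automorphism group on closed three-manifolds. We show that one automorphism contracts one of the two line fields everywhere, and deduce both the local model and its completeness from this fact. The proof works in class $\cc^2$ with no assumption of a dense orbit.
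\end{abstract}

\section{Introduction}

D'Ambra and Gromov \cite{DG} suggested that rigid geometric structures with a large symmetry group on a compact manifold should be rare enough to be listed. Ghys' work \cite{G} on three-dimensional Anosov flows with smooth invariant distributions, and its extension by Benoist, Foulon and Labourie \cite{BFL}, are model results of this kind. Such a classification usually has a local part, which finds a homogeneous model, and a global part, which shows that the manifold is a quotient of the model. For strict path structures, we show here that both parts follow quickly from one observation about the automorphism group.

\subsection{The classification}

A \emph{strict path structure} on a three-manifold is a triple $\Tm=(E^1,E^2,\theta)$, where $\theta$ is a contact form and $E^1$, $E^2$ are line fields with $\ker\theta=E^1\oplus E^2$. The two basic examples are left-invariant structures on the groups $G=\Heis$ and $G=\SLt$. In both cases the automorphism group is a semi-direct product $G\rtimes\R^*$ (see section \ref{sec:models}).

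\begin{thm}\label{thm:main}
Let $M$ be a closed connected three-manifold with a strict path structure $\Tm$ of class $\cc^2$. If $\Aut(M,\Tm)$ is not compact in the compact-open topology, then one of the following holds.
\begin{enumerate}
\item After multiplying $\theta$ by a non-zero constant, $(M,\Tm)$ is isomorphic to $\Gamma\backslash\SLt$, where $\Gamma$ is a discrete subgroup of $\SLt\rtimes\R^*$ whose action on $\SLt$ is free, proper and cocompact.
\item $(M,\Tm)$, or a double cover of it, is isomorphic to $\Lambda\backslash\Heis$, where $\Lambda$ is a cocompact lattice of $\Heis$.
\end{enumerate}
\end{thm}

Falbel, Mion-Mouton and Veloso \cite[Theorem 1.1]{FMV} obtained this classification assuming in addition that $\Tm$ is $\cc^3$ or that its local automorphisms have a dense orbit. They write the automorphism group of the first model as $\SLt\times\tilde A$; Remark \ref{rmk:group} compares the two descriptions.

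\subsection{Relations to earlier work}

The local part of the proof in \cite{FMV} uses a Cartan geometry, Poincar\'e recurrence and a mutation of models. The global part is imported from Lorentzian geometry. It consists of Klingler's completeness theorem for compact anti-de Sitter manifolds \cite{Kl}, and of the completeness and Bieberbach theorems of Dumitrescu and Zeghib for the Lorentz--Heisenberg geometry \cite{DZ}. For smooth structures one can also start from Frances' classification of closed Lorentzian three-manifolds with non-compact isometry group \cite{F}.

We use none of these results. The new step is Proposition \ref{prop:contraction}: \emph{if the automorphism group is non-compact, then one of its elements contracts $E^1$ and expands $E^2$ at every point.} A divergent sequence of automorphisms has large derivative everywhere, as is familiar in Lorentzian dynamics \cite{Z}, and on a connected manifold the contracted direction cannot jump from $E^1$ to $E^2$.

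The automorphism so obtained is partially hyperbolic. In the smooth case it belongs to the class studied by Mion-Mouton \cite{Mm}, whose classification we do not need either: a few standard arguments suffice. Killing invariant tensors by contraction is the method of \cite{K,BFL}, and the constancy of invariant functions is Hopf's argument \cite{H}. That contraction gives completeness along $E^1$ and $E^2$ is an idea of \cite{BFL}. It is used in \cite[\S 4.3]{FMV} under an extra dynamical hypothesis $(H)$, which Proposition \ref{prop:contraction} shows to be automatic. In the Heisenberg case we reprove the Bieberbach property of \cite{DZ} with Stokes' formula, in the spirit of Goldman and Hirsch's work on affine manifolds with parallel volume \cite{GH}.

\subsection*{Organization of the paper}

Section \ref{sec:models} describes the models. Section \ref{sec:connection} states the two classical theorems that we use and introduces the connection form. Theorem \ref{thm:main} is proved in section \ref{sec:proof}. One step there differentiates the connection form; appendix \ref{app} carries out that step when this form is only continuous.

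\section{Strict path structures and their models}\label{sec:models}

We say that $\Tm$ is of class $\cc^r$ if $E^1$, $E^2$ and $\theta$ are, and we always assume $r\geq2$. Isomorphisms are $\cc^2$ diffeomorphisms respecting $E^1$, $E^2$ and $\theta$. (Allowing $\cc^1$ diffeomorphisms gives the same automorphism group, see Remark \ref{rmk:C1}.)

\begin{dfn}
A local coframe $(\alpha,\beta,\theta)$ of class $\cc^1$ is \emph{adapted} if $\alpha|_{E^2}=0$, $\beta|_{E^1}=0$ and $d\theta=\alpha\wedge\beta$.
\end{dfn}

Equivalently, the dual frame $(X,Y,R)$ consists of sections $X$ of $E^1$ and $Y$ of $E^2$ with $d\theta(X,Y)=1$, and of the Reeb field $R$ of $\theta$. The other adapted coframes are the $(c\alpha,c^{-1}\beta,\theta)$, with $c$ a nowhere vanishing $\cc^1$ function.

For $\kappa\in\R$, let $G_\kappa$ be the simply connected Lie group whose Lie algebra has a basis $(e_1,e_2,e_3)$ with
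\[
[e_1,e_2]=-e_3,\qquad [e_3,e_1]=-\kappa e_1,\qquad [e_3,e_2]=\kappa e_2 .
\]
The dual left-invariant coframe satisfies the Maurer--Cartan equations
\begin{equation}\label{eq:MC}
d\alpha=\kappa\,\theta\wedge\alpha,\qquad d\beta=-\kappa\,\theta\wedge\beta,\qquad d\theta=\alpha\wedge\beta ,
\end{equation}
and is adapted to the left-invariant strict path structure $(\R e_1,\R e_2,\theta)$. For $c\in\R^*$, let $\sigma_c$ be the group automorphism of $G_\kappa$ with differential $\diag(c,c^{-1},1)$. The maps $p\mapsto g\,\sigma_c(p)$, with $g\in G_\kappa$, preserve the structure and form the group $G_\kappa\rtimes\R^*$. The proof of \eqref{eq:equiv} below shows that there are no other automorphisms.

\subsection{The Heisenberg group}

The group $G_0=\Heis$ is $\R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Here $(\alpha,\beta,\theta)=(dx,\,-dy,\,dz-x\,dy)$ and $\sigma_c(x,y,z)=(cx,c^{-1}y,z)$.

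\subsection{The group $\SLt$}

Let $(E,F,H)$ be the standard basis of $\mathfrak{sl}_2$, with $[E,F]=H$, $[H,E]=2E$ and $[H,F]=-2F$. Taking $(e_1,e_2,e_3)=(E,-F,H)$ identifies $G_{-2}$ with $\SLt$, endowed with the structure $(\R E,\R F,H^*)$. Replacing $(\alpha,\beta,\theta)$ by $(s\alpha,\beta,s\theta)$, for a constant $s\neq 0$, changes $\kappa$ into $\kappa/s$ in \eqref{eq:MC}. So every $G_\kappa$ with $\kappa\neq0$ is this model, up to a constant factor in the contact form.

\begin{rmk}\label{rmk:group}
Since $\sigma_{e^{2t}}$ is the conjugation by $\exp(tH)$, the elements of $\SLt\rtimes\R^*$ with $c>0$ form the direct product $\SLt\times\exp(\R H)$, acting by $p\mapsto gpa$. These are the transformations written down in \cite[\S 2.2]{FMV}. They are exactly the automorphisms preserving an orientation of $E^1$, so the group $\Gamma$ of Theorem \ref{thm:main} lies in this direct product if and only if $E^1$ is orientable on $M$. The second component is needed in general, as the geodesic flow of a closed non-orientable hyperbolic surface shows. Accordingly, we read $\SLt\times\tilde A$ in \cite[Theorem 1.1]{FMV} as the introduction of that paper presents it: the full automorphism group of the model, with $\tilde A\simeq\R^*$.
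\end{rmk}

\section{A connection form for strict path structures}\label{sec:connection}

\subsection{Preliminaries}

The first result we need is due to van Dantzig and van der Waerden \cite{DW}; a short proof is in \cite[Corollary 1.4]{Ma}.

\begin{thm}\label{thm:proper}
The isometry group of a connected locally compact metric space acts properly on it. In particular, if $K$ is a compact subset, the union of the sets $g(K)$, over all isometries $g$ with $g(K)\cap K\neq\emptyset$, is relatively compact.
\end{thm}

The second is the integration of the Maurer--Cartan equation, see \cite[Chapter 3]{Sh}. It is an application of the Frobenius theorem, which holds in class $\cc^1$.

\begin{thm}\label{thm:MC}
Let $G$ be a Lie group with Lie algebra $\mathfrak g$, and let $\omega$ be a $\mathfrak g$-valued one-form of class $\cc^1$ on a connected and simply connected manifold $N$, with $d\omega+\frac12[\omega,\omega]=0$. Then $\omega$ is the pull-back of the left Maurer--Cartan form by a $\cc^2$ map $N\to G$, which is unique up to a left translation.
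\end{thm}

\subsection{Structure equations}

The following equations are those of \cite{FV} and \cite[\S 3.2]{FMV}, written on the base manifold.

\begin{lemma}\label{lem:w}
For each adapted coframe there are a unique continuous one-form $w$ and unique continuous functions $\tau_1,\tau_2$ such that
\begin{equation}\label{eq:structure}
d\alpha=w\wedge\alpha+\tau_1\,\theta\wedge\beta,\qquad
d\beta=-w\wedge\beta+\tau_2\,\theta\wedge\alpha .
\end{equation}
For the coframe $(c\alpha,c^{-1}\beta,\theta)$ they become $w+dc/c$, $c^2\tau_1$ and $c^{-2}\tau_2$.
\end{lemma}

\begin{proof}
The first equation prescribes $\tau_1$, $w(Y)$ and $w(R)=d\alpha(R,X)$. The second prescribes $\tau_2$, $w(X)$ and $w(R)=-d\beta(R,Y)$. They are compatible because
\[
d\alpha(R,X)+d\beta(R,Y)=d(\alpha\wedge\beta)(R,X,Y)=0 .
\]
The last claim follows from the Leibniz rule and uniqueness.
\end{proof}

On $M$, we fix the coframe by asking $X$ to have length one for an auxiliary smooth Riemannian metric. Then $X$ is $\cc^2$, and $(\alpha,\beta)$ is determined up to a common sign. Hence $w$, $\tau_1$, $\tau_2$ and the norm $|v|^2=\alpha(v)^2+\beta(v)^2+\theta(v)^2$ are defined on all of $M$.

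An automorphism $h$ pulls adapted coframes back to adapted coframes. There is thus a $\cc^1$ function $\lambda_h\colon M\to\R$ such that
\begin{equation}\label{eq:Dh}
h^*(\alpha,\beta)=\pm(e^{\lambda_h}\alpha,\,e^{-\lambda_h}\beta),\qquad h^*\theta=\theta ,
\end{equation}
and Lemma \ref{lem:w} gives
\begin{equation}\label{eq:hw}
h^*w=w+d\lambda_h,\qquad \tau_1\circ h=e^{2\lambda_h}\tau_1,\qquad \tau_2\circ h=e^{-2\lambda_h}\tau_2 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $(M,\Tm)$ satisfy the hypotheses of the theorem.

\subsection{A contracting automorphism}

\begin{prop}\label{prop:contraction}
There is an automorphism $f$ with $\lambda_f<0$ everywhere on $M$.
\end{prop}

\begin{proof}
Since $M$ is connected and $\lambda_{h^{-1}}=-\lambda_h\circ h^{-1}$, it is enough to find $h$ such that $\lambda_h$ has no zero. Suppose that every $\lambda_h$ has a zero. We show that $\Aut(M,\Tm)$ is then compact.

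By \eqref{eq:Dh} and \eqref{eq:hw}, the map $\hat h(p,t)=(h(p),\,t-\lambda_h(p))$ preserves the continuous Riemannian metric
\[
e^{2t}\alpha^2+e^{-2t}\beta^2+\theta^2+(w+dt)^2
\]
on $M\times\R$. It therefore preserves the associated distance, which induces the usual topology. Our assumption says that $\hat h(K)$ meets $K=M\times\{0\}$ for every $h$. By Theorem \ref{thm:proper}, the functions $\lambda_h$ are uniformly bounded.

The differentials $Dh$ are then uniformly bounded by \eqref{eq:Dh}, and so are the forms $d\lambda_h=h^*w-w$. As the coframe is $\cc^1$, \eqref{eq:Dh} now bounds the second derivatives of $h$. By Ascoli's theorem, any sequence of automorphisms has a subsequence $(h_k)$ which converges in the $\cc^1$ topology, together with $(h_k^{-1})$. The limit $h$ is a $\cc^1$ diffeomorphism preserving $\Tm$. Moreover $\lambda_{h_k}$ and $d\lambda_{h_k}=h_k^*w-w$ converge uniformly, so $h$ satisfies \eqref{eq:Dh} with a $\cc^1$ function $\lambda_h$ and is $\cc^2$. Thus $\Aut(M,\Tm)$ is compact, a contradiction.
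\end{proof}

We fix such an $f$ and put $\nu=\max e^{\lambda_f}<1$, so that
\begin{equation}\label{eq:contraction}
|Df(v)|\leq\nu|v|\quad\text{for }v\in E^1,\qquad
|Df^{-1}(v)|\leq\nu|v|\quad\text{for }v\in E^2 .
\end{equation}

\subsection{Constant curvature}

By \eqref{eq:hw}, $\max|\tau_i|\leq\nu^2\max|\tau_i|$ for $i=1,2$. Hence $\tau_1=\tau_2=0$, that is,
\begin{equation}\label{eq:notorsion}
d\alpha=w\wedge\alpha,\qquad d\beta=-w\wedge\beta .
\end{equation}

\begin{prop}\label{prop:curvature}
There is a constant $\kappa$ such that $w-\kappa\theta$ is locally the differential of a $\cc^1$ function.
\end{prop}

\begin{proof}
We assume here that the coframe is $\cc^2$, as it is when $\Tm$ is $\cc^3$. The curvature $dw$ is then continuous, as it is taken to be in \cite{FMV}. The general case is treated in appendix \ref{app}.

Differentiating \eqref{eq:notorsion} gives $dw\wedge\alpha=dw\wedge\beta=0$. So $dw=\kappa\,d\theta$ for a continuous function $\kappa$, and $\kappa\circ f=\kappa$ by \eqref{eq:hw}. If $p$ and $q$ are joined by an arc tangent to $E^1$, then \eqref{eq:contraction} and uniform continuity give
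\[
\kappa(p)-\kappa(q)=\kappa(f^n(p))-\kappa(f^n(q))\longrightarrow0\qquad(n\to+\infty).
\]
The same holds for $E^2$, using $f^{-1}$. Thus $\kappa$ is invariant under the local flows of $X$ and $Y$, hence also under that of $X_s=(\varphi_Y^s)^*X$, where $\varphi_Y^s$ is the flow of $Y$. Since $\frac{d}{ds}\big|_{s=0}\theta(X_s)=\theta([Y,X])=1$, the fields $X,Y,X_s$ are independent near any given point for small $s\neq0$. So $\kappa$ is constant, and $w-\kappa\theta$ is closed.
\end{proof}

\subsection{Development and completeness}

Lift everything to the universal cover $\tilde M$. There the sign of $(\alpha,\beta)$ can be chosen globally, and $w+du=\kappa\theta$ for a $\cc^1$ function $u$. By Lemma \ref{lem:w}, the adapted coframe
\[
(\tilde\alpha,\tilde\beta,\theta)=(e^u\alpha,\,e^{-u}\beta,\,\theta)
\]
has connection form $\kappa\theta$ and satisfies \eqref{eq:MC}. Theorem \ref{thm:MC} provides a local diffeomorphism $\delta\colon\tilde M\to G_\kappa$ which sends the dual frame $(\tilde X,\tilde Y,R)$ to the left-invariant frame $(e_1,e_2,e_3)$.

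Any automorphism $h$ of $\tilde M$ satisfies $h^*(\tilde\alpha,\tilde\beta)=(c\tilde\alpha,c^{-1}\tilde\beta)$ for some function $c$. By Lemma \ref{lem:w}, $dc/c=h^*(\kappa\theta)-\kappa\theta=0$, so $c$ is \emph{constant}. The maps $\sigma_c^{-1}\circ\delta\circ h$ and $\delta$ then pull the Maurer--Cartan form back to the same form, and so differ by a left translation. Therefore
\begin{equation}\label{eq:equiv}
h_*\tilde X=c\tilde X,\qquad h_*\tilde Y=c^{-1}\tilde Y,\qquad
\delta\circ h=\rho(h)\circ\delta\quad\text{with }\rho(h)\in G_\kappa\rtimes\R^* .
\end{equation}

\begin{lemma}\label{lem:complete}
The fields $\tilde X$, $\tilde Y$ and $R$ are complete, and $\delta$ is a diffeomorphism.
\end{lemma}

\begin{proof}
For $p\in\tilde M$, let $T(p)\in(0,\infty]$ be the largest $T$ such that the integral curve of $\tilde X$ through $p$ is defined on $(-T,T)$. The function $\ell(p)=T(p)\,|\tilde X(p)|$ is locally bounded away from zero. For an automorphism $h$ we have $T(h(p))=|c|\,T(p)$ by \eqref{eq:equiv}, so
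\[
\ell(h(p))=T(p)\,|Dh(\tilde X(p))| .
\]
Taking for $h$ the deck transformations shows that $\ell$ descends to $M$, so $m=\inf\ell>0$. Taking for $h$ a lift of $f$ gives $m\leq\nu m$. Hence $m=\infty$, and $\tilde X$ is complete. The same argument with $f^{-1}$ applies to $\tilde Y$, and $R$ is complete because it is lifted from $M$.

For $b=(r,s,t)\in\R^3$, let $\Psi_b$ be the diffeomorphism of $\tilde M$ obtained by following $\tilde X$, $\tilde Y$ and $R$ in turn, for times $r$, $s$ and $t$. Then
\[
\delta(\Psi_b(p))=\delta(p)\,\Phi(b),\qquad\text{where }\ \Phi(b)=\exp(re_1)\exp(se_2)\exp(te_3).
\]
Let $B$ be an open ball around $0$ on which $\Phi$ is a diffeomorphism onto an open set. For $q\in G_\kappa$, the map $(p,b)\mapsto\Psi_b(p)$ is a local diffeomorphism from $\delta^{-1}(q)\times B$ to $\delta^{-1}(q\Phi(B))$. It is bijective: a point $p'$ of the target determines $b$ by $\delta(p')=q\Phi(b)$, and then $p=\Psi_b^{-1}(p')$. So $\delta$ is a covering of the simply connected group $G_\kappa$, hence a diffeomorphism.
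\end{proof}

Thus $\delta$ conjugates the deck group to a subgroup $\Gamma$ of $G_\kappa\rtimes\R^*$, and induces an isomorphism from $(M,\Tm)$ to $\Gamma\backslash G_\kappa$. The action of $\Gamma$ is free, properly discontinuous and cocompact; in particular $\Gamma$ is discrete. If $\kappa\neq0$, this is the first case of Theorem \ref{thm:main}.

\subsection{The Heisenberg case}

Assume now that $\kappa=0$. Let $c\colon\Gamma\to\R^*$ be the projection, and $\Lambda=\Gamma\cap\Heis$ its kernel. It suffices to show that $c(\Gamma)\subset\{\pm1\}$. Indeed, $\Lambda$ then has index at most two in $\Gamma$, so it is a cocompact lattice and the second case of the theorem holds.

Suppose that some $\gamma_0\in\Gamma$ has $c_0=c(\gamma_0)\neq\pm1$. Each element of $\Gamma$ acts on the first two coordinates of $\Heis$ by a map
\[
(x,y)\longmapsto(cx+a,\ c^{-1}y+b).
\]
Let $W\subset\R^2$ be the span of the vectors $(a,b)$ of the elements of $\Lambda$. As $\gamma_0$ normalizes $\Lambda$, the space $W$ is invariant under $\diag(c_0,c_0^{-1})$, whose eigenvalues are distinct. So either $W=\R^2$, or $W$ lies in a coordinate axis.

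If $W=\R^2$, take two elements of $\Lambda$ with independent vectors. Their commutator is a non-trivial translation of the coordinate $z$, so the group they generate acts cocompactly on $\Heis$. The covering $\Lambda\backslash\Heis\to M$ is then compact, hence finite. This is impossible, since $\Gamma/\Lambda\simeq c(\Gamma)$ is infinite.

If $W\subset\{a=0\}$, then $\Gamma$ acts on the coordinate $x$ through the abelian group $\Gamma/\Lambda$. It therefore fixes the unique fixed point $x_0$ of $\gamma_0$ on this line. Each element of $\Gamma$ then multiplies $x-x_0$ by $c$ and $dy$ by $c^{-1}$, so the two-form
\[
(x-x_0)\,dy\wedge\theta
\]
descends to $M$. Its differential is the volume form $dx\wedge dy\wedge dz$, which contradicts Stokes' formula. If $W\subset\{b=0\}$, use $(y-y_0)\,dx\wedge\theta$ in the same way. This proves Theorem \ref{thm:main}. \qed

\appendix
\section{Proof of Proposition \ref{prop:curvature} for a $\cc^1$ coframe}\label{app}

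When $E^1$, $E^2$ and $\theta$ are only $\cc^2$, the form $w$ is continuous and $dw$ is a priori a distribution. We repeat the argument in weak form. Orient $M$ by the $f$-invariant volume form $\mu=\theta\wedge d\theta$, and set
\[
L(\eta)=\int_M w\wedge d\eta
\]
for one-forms $\eta$ of class $\cc^1$. By Stokes' formula and approximation, $\int d\phi\wedge d\eta=0$ for every $\cc^1$ function $\phi$. Hence $L(f^*\eta)=L(\eta)$ by \eqref{eq:hw}. If $\phi$ is supported in a domain of the coframe, \eqref{eq:notorsion} gives $w\wedge d(\phi\alpha)=-d\phi\wedge d\alpha$. So $L(\phi\alpha)=0$, and likewise $L(\phi\beta)=0$. Using a partition of unity, we get
\begin{equation}\label{eq:LR}
L(\eta)=L(\eta(R)\,\theta).
\end{equation}

\medskip\noindent\emph{The curvature is bounded.}
For a $\cc^1$ function $\phi$ we have
\[
L(\phi\theta)=\int_M\big(w(R)\,\phi-w(Y)\,X\phi+w(X)\,Y\phi\big)\,\mu .
\]
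Write locally $Y=aY'$, with $Y'$ a $\cc^2$ section of $E^2$ and $a$ of class $\cc^1$. Then $w(Y)=d\alpha(Y,X)=a\,\alpha([X,Y'])$ is $\cc^1$. So $w(Y)X$ is a globally defined $\cc^1$ vector field, and the middle term can be integrated by parts. This gives a constant $C$ such that
\[
|L(\phi\theta)|\leq C\big(\|\phi\|_{L^1}+\sup|Y\phi|\big).
\]
Replace $\phi$ by $\phi\circ f^{-n}$. The left side and the $L^1$ norm do not change, while the last term tends to $0$ by \eqref{eq:contraction}. Thus $|L(\phi\theta)|\leq C\|\phi\|_{L^1}$, and $L(\phi\theta)=\int\kappa\phi\,\mu$ for a unique $\kappa\in L^\infty(M)$. The invariance of $L$ gives $\kappa\circ f=\kappa$.

\medskip\noindent\emph{The curvature is constant.}
Let $V$ be a $\cc^2$ section of $E^1$, and let $\Omega$ be a three-form and $\psi$ a function, both of class $\cc^1$. With $\Lie$ the Lie derivative,
\[
\int_M\kappa\,\Lie_V\Omega=\int_M\big((\kappa-\psi)\circ f^n\big)\,\Lie_V\Omega-\int_M V(\psi\circ f^n)\,\Omega .
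\]
The last integral tends to $0$ as $n\to+\infty$, by \eqref{eq:contraction}. The one before it is bounded by a constant depending only on $V$ and $\Omega$ times $\|\kappa-\psi\|_{L^1}$, which can be made arbitrarily small. Hence
\begin{equation}\label{eq:weak}
\int_M\kappa\,\Lie_V\Omega=0\qquad\text{for every three-form $\Omega$ of class $\cc^1$.}
\end{equation}
Using $f^{-1}$, the same holds for any $\cc^2$ section $V'$ of $E^2$. If $\Omega$ is smooth, then $\Lie_V\Omega$ and $\Lie_{V'}\Omega$ are $\cc^1$. So \eqref{eq:weak} holds for $[V,V']$ as well, first for smooth $\Omega$ and then in general by approximation.

The fields $V$, $V'$ and $[V,V']$ are $\cc^1$ and span $TM$. Every $\cc^1$ two-form $\zeta$ is therefore a finite sum of contractions of $\cc^1$ three-forms with such fields. Since $\Lie_V\Omega=d(\iota_V\Omega)$, we obtain $\int\kappa\,d\zeta=0$. So $d\kappa=0$ as a distribution, and $\kappa$ is constant.

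\medskip\noindent\emph{Conclusion.}
By \eqref{eq:LR} and Stokes' formula,
\[
L(\eta)=\kappa\int_M\eta(R)\,\mu=\kappa\int_M\eta\wedge d\theta=\int_M\kappa\theta\wedge d\eta .
\]
The continuous form $w-\kappa\theta$ is thus closed as a distribution. On a small coordinate ball its mollifications are closed and converge to it uniformly. Their primitives vanishing at the centre converge in $\cc^1$ to a primitive of $w-\kappa\theta$. \qed

\begin{rmk}\label{rmk:C1}
A $\cc^1$ diffeomorphism $h$ preserving $\Tm$ is automatically $\cc^2$. Indeed, locally $h^*\alpha=c\alpha$ and $h^*\beta=c^{-1}\beta$ with $c$ continuous. Since $d$ commutes with $h^*$ in the sense of distributions, $dc\wedge\alpha$ and $d(c^{-1})\wedge\beta$ are continuous. So the weak derivatives $Yc$, $Rc$ and $X(c^{-1})$ are continuous. In a flow box of the $\cc^2$ field $X$, the last one is an ordinary partial derivative, so $Xc$ is continuous too. Hence $c$ is $\cc^1$, and $h$ is $\cc^2$. If $\Tm$ is $\cc^r$, then \eqref{eq:Dh} and \eqref{eq:hw} show inductively that $h$ is $\cc^r$. The map $\delta$ is then $\cc^r$ as well, because $u$ and the coframe are $\cc^{r-1}$.
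\end{rmk}

\end{document}
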